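\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dia}{\diamondsuit}
\newcommand{\uhr}{\mathord{\upharpoonright}}

\DeclareMathOperator{\RO}{RO}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{Bi-embeddable Souslin Algebras from a Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scharfenberger-Fabian proved that the diamond principle yields two homogeneous
Souslin algebras which embed completely into each other and are not isomorphic.

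We give a short proof of his theorem, in its general form for successors of
regular cardinals. We build a single Souslin tree of matrices that is invariant
under the shift of columns, and we use diamond only to seal antichains.
Each non-empty set of columns determines a homogeneous Souslin algebra.
By pressing down, two of these algebras are isomorphic exactly if the two sets
are translates of each other.
\end{abstract}

\maketitle

\section*{Introduction}

The set $\{0,2,3,4,\dots\}$ is contained in $\N=\{0,1,2,\dots\}$ and contains a
translate of $\N$, but it is not a translate of $\N$.
This note turns that triviality into a failure of the Schr\"oder-Bernstein
Theorem for Souslin algebras.

The result to be reproved is due to Scharfenberger-Fabian
\cite[Theorem 7.2]{embeddings}.
If $\mu=\mu^{<\mu}$ is regular and $\dia_{\mu^+}(\CF_\mu)$ holds,
then there are homogeneous $\mu^+$-Souslin algebras $\C\le\A\le\B$
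with $\C\cong\B$ and $\A\not\cong\B$,
and all three inclusions are $\infty$-nice (Theorem \ref{thm:main} below).
His proof, the only one known to me, constructs a tree together with two
equivalence relations and a non-injective map of the tree onto itself.
Limit levels must be closed under this map and contain preimages for it,
while they omit the branches that would let a guessed isomorphism survive.
These demands are reconciled by an analysis of ``forbidden sets'' of branches,
which relies on generalizations to $\mu$ of theorems of Nikodym and Kurepa.

Two observations make this work unnecessary.
First, we obtain the non-injective map from an automorphism of a larger tree.
The nodes of that tree are matrices with columns indexed by $\Z$,
the automorphism is the shift, and subalgebras arise by forgetting columns.
So there are no preimages to choose.
Second, isomorphisms need not be guessed at all.
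If every level of cofinality $\mu$ is generated by a single node,
then Fodor's Lemma shows that an isomorphism between two of our subalgebras
is locally a shift (Theorem \ref{thm:translates}).
What remains is an ordinary construction of a homogeneous Souslin tree
(Proposition \ref{prp:existence}).

Several ingredients are old.
Limit levels generated from one sufficiently generic branch go back to Jensen
\cite[Chapter IV]{devlin-johnsbraten};
see also \cite{larson,degrees} and \cite{embeddings} itself,
where the maps already act on sequences coordinate by coordinate.
Closure under the operation $*$ below is the \emph{uniform homogeneity} of
\cite{brodsky-rinot,vanishing}.
The proof of Theorem \ref{thm:translates} adapts the argument that automorphisms
of a strongly homogeneous Souslin tree are eventually trivial
\cite[Proposition 2.2]{matrices}.
Finally, reducing an isomorphism problem to one about an index set is in the
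spirit of Rudolph's counterexamples in ergodic theory \cite{rudolph}.

We take only definitions from \cite{embeddings}.
Apart from textbook facts, everything we need is proved here.

\section{Preliminaries}

Throughout, $\mu$ is an infinite regular cardinal with $\mu^{<\mu}=\mu$,
and $\kappa=\mu^+$.
We put $\CF_\mu=\{\alpha<\kappa\mid\cf(\alpha)=\mu\}$.

\subsection{Souslin algebras and Souslin trees}

All Boolean algebras are complete, and $\A\le\B$ means that $\A$ is a complete
subalgebra of $\B$.
An algebra $\B$ is \emph{homogeneous} if it is isomorphic to its relative algebra
$\B\uhr b$ for every $b>0$.
It is \emph{$\kappa$-Souslin} if it is atomless, has the $\kappa$-chain condition
and is distributive for families of fewer than $\kappa$ partitions of unity.

For a tree $T$ we write $T_\alpha$ for its $\alpha$th level and
$T\uhr E=\bigcup_{\alpha\in E}T_\alpha$.
A subset is \emph{dense} if every node has an extension in it.
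A tree is \emph{normal} if it has one root, every node has at least two
extensions on each higher level, and nodes of limit height are determined by
their predecessors.
A normal tree of height $\kappa$ is \emph{$\kappa$-Souslin} if it has no
antichain of size $\kappa$; it then has no chain of size $\kappa$ either.

The regular open algebra $\RO T$ of such a tree is a $\kappa$-Souslin algebra
(see \cite[\S14]{koppelberg}), and hence so are its atomless complete subalgebras.
We regard $T$, with its order reversed, as a dense subset of $\RO T$.
Each level is then a partition of unity, and each node is the sum of its
extensions on any higher level.
In general, a \emph{Souslinization} of an algebra is a dense subset which,
in the reversed order, is a normal $\kappa$-Souslin tree whose limit nodes are
the products of their predecessors.

\subsection{$\infty$-nice subalgebras}

We recall what we need of \cite[Definitions 2.1 and 4.1]{embeddings}.
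Let $S$ be a Souslinization of $\B$.
Consider an equivalence relation $\equiv$ on $S$ that relates only nodes of equal
height, passes to predecessors, and has a normal tree as its quotient.
It is \emph{$\mu$-nice} if, whenever $\alpha<\beta$, $s\in S_\beta$ and
$r\equiv s\uhr\alpha$, at least $\mu$ extensions of $r$ are equivalent to $s$.
(This implies the conditions called niceness and honesty in \cite{embeddings}.)
It \emph{represents} $\A\le\B$ if the sums of its classes are dense in $\A$.
A subalgebra that is represented by a $\mu$-nice relation on some Souslinization
of $\B$ is \emph{$\infty$-nice} in $\B$.

\subsection{The $\dia$-principle}

The principle $\dia_\kappa(\CF_\mu)$ provides sets $Z_\alpha\subseteq\alpha$ such
that $\{\alpha\in\CF_\mu\mid Z\cap\alpha=Z_\alpha\}$ is stationary for every
$Z\subseteq\kappa$.
It implies $2^\mu=\kappa$, and for $\mu=\aleph_0$ it is the usual $\dia$.

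\section{Shift trees and their subalgebras}
\label{sec:shift}

No form of $\dia$ is used in this section.

A \emph{row} is a function $\Z\to\mu$ with finitely many non-zero values,
so there are $\mu$ rows.
A \emph{matrix of height} $\alpha<\kappa$ is a function $x:\alpha\times\Z\to\mu$
such that $x(\xi,\cdot)$ is a row for each $\xi<\alpha$.
Its initial segment $x\uhr\beta$ consists of the first $\beta$ rows.
For $n\in\Z$ we define the shifted matrix $\sigma^nx$ by
$$(\sigma^nx)(\xi,k)=x(\xi,k+n).$$
If $\hgt s\le\hgt x$, then $s*x$ is the result of overwriting the first $\hgt s$
rows of $x$ with $s$.
For matrices of the same limit height $\alpha$, write $x\approx y$ if there are
$\beta<\alpha$ and $n\in\Z$ such that $y$ and $\sigma^nx$ agree from row $\beta$ on.
This is an equivalence relation.

\begin{defi}
A \emph{shift tree} is a set $T$ of matrices, closed under initial segments and
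ordered by inclusion, such that for all $\alpha<\kappa$:
\begin{enumerate}[(T1)]
\item $1\le|T_\alpha|\le\mu$, and $T_{\alpha+1}$ consists of all extensions of
members of $T_\alpha$ by one row;
\item $s*\sigma^nx\in T_\alpha$ whenever $x\in T_\alpha$, $s\in T$,
$\hgt s\le\alpha$ and $n\in\Z$;
\item if $\cf(\alpha)=\mu$, then $x\approx y$ for all $x,y\in T_\alpha$.
\end{enumerate}
\end{defi}

Taking $s$ empty in (T2), we see that $\sigma^n$ permutes each level.
Taking $n=0$, we see that every node extends to all higher levels,
so $T$ is normal.
Moreover, \emph{changing one entry of a node $x$ gives another node $y$}:
if the entry lies in row $\xi$, then $y\uhr(\xi+1)\in T$ by (T1),
and $y=(y\uhr(\xi+1))*x$.

For the rest of the section let $T$ be a shift tree which is $\kappa$-Souslin.
The letters $I$ and $J$ denote non-empty subsets of $\Z$.

\subsection{Forgetting columns}

For $x\in T_\alpha$ let $x^I$ be the restriction of $x$ to $\alpha\times I$,
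and let $T^I=\{x^I\mid x\in T\}$.
This is a normal tree in which every node has exactly $\mu$ immediate successors.
Like $T$, it is closed under $*$ and under changes of one entry.
For $u\in T^I_\alpha$ put
$$\|u\|=\sum\{x\in T_\alpha\mid x^I=u\}\ \in\ \RO T.$$
For fixed $\alpha$ these elements form a partition of unity.
Let $\B_I^\alpha$ be the complete subalgebra of $\RO T$ that has them as its atoms.
If $\beta>\alpha$, then $\|u\|$ is the sum of all $\|v\|$ with
$u\subseteq v\in T^I_\beta$, so $\B_I^\alpha\le\B_I^\beta$.
By the chain condition, every sum in $\RO T$ is a sum of at most $\mu$ of its
terms. Hence
$$\B_I=\bigcup_{\alpha<\kappa}\B_I^\alpha$$
is a complete subalgebra of $\RO T$.
It is atomless, and therefore $\kappa$-Souslin.

If $\alpha$ is a limit and $u\in T^I_\alpha$, then
$\|u\|=\prod_{\gamma<\alpha}\|u\uhr\gamma\|$,
since both sides are sums of the same nodes of $T_\alpha$.
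So $u\mapsto\|u\|$ identifies $T^I$ with a Souslinization of $\B_I$, and
\begin{equation}\label{eq:continuity}
\B_I^\alpha\text{ is completely generated by }
\bigcup_{\gamma<\alpha}\B_I^\gamma\text{ for every limit }\alpha.
\end{equation}

\begin{prp}\label{prp:basic}
\begin{enumerate}[a)]
\item $\B_I$ is homogeneous.
\item If $J\subsetneq I$, then $\B_J$ is an $\infty$-nice subalgebra of $\B_I$.
\end{enumerate}
\end{prp}

\begin{proof}
a) Let $0<b\in\B_I^\alpha$.
Both $b$ and $1$ are sums of exactly $\mu$ atoms of $\B_I^{\alpha+1}$.
For $u,v\in T^I_{\alpha+1}$, the map $w\mapsto v*w$ is an isomorphism from the
tree above $u$ onto the tree above $v$, so $\B_I\uhr\|u\|\cong\B_I\uhr\|v\|$.
Thus $\B_I\uhr b$ and $\B_I$ are both isomorphic to the $\mu$th Cartesian power
of $\B_I\uhr\|u\|$.

b) For $u,v\in T^I$ let $u\equiv v$ if $u^J=v^J$.
The quotient tree is $T^J$, and the class of $u$ has the sum $\|u^J\|$.
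So $\B_J\le\B_I$, and $\equiv$ represents $\B_J$.
Let $\alpha<\beta$, $s\in T^I_\beta$ and $r\equiv s\uhr\alpha$.
Then $r*s$ extends $r$ and is equivalent to $s$.
Varying its entry at $(\alpha,k)$, for some $k\in I\setminus J$,
gives $\mu$ such nodes.
\end{proof}

\subsection{Isomorphisms are locally shifts}

The next proof includes the classical arguments behind the Restriction Lemma and
the Subtree Lemma of \cite[Section 1]{embeddings}.

\begin{thm}\label{thm:translates}
$\B_I\cong\B_J$ if and only if $I=J+n$ for some $n\in\Z$.
\end{thm}

\begin{proof}
If $I=J+n$, then $x^I\mapsto(\sigma^nx)^J$ merely renumbers the columns.
It is an isomorphism of $T^I$ onto $T^J$, so $\B_I\cong\B_J$.

Conversely, let $\varphi:\B_I\to\B_J$ be an isomorphism, and let $E$ be the set of
all $\alpha<\kappa$ such that $\varphi$ maps $\B_I^\alpha$ onto $\B_J^\alpha$.
By \eqref{eq:continuity}, $E$ is closed.
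Since each $\B_I^\alpha$ has at most $\mu$ atoms, $\varphi$ maps it into some
$\B_J^{\alpha'}$, and similarly for $\varphi^{-1}$.
Going back and forth $\omega$ times and using \eqref{eq:continuity},
we see that $E$ is unbounded.
For $\alpha\in E$, the atoms of $\B_I^\alpha$ are mapped onto those of
$\B_J^\alpha$. So $\varphi$ induces a level-preserving tree isomorphism
$$\psi:T^I\uhr E\to T^J\uhr E.$$

Call $x\in T\uhr E$ \emph{good for} $(\beta,n)$ if $\psi(x^I)$ and
$(\sigma^nx)^J$ agree from row $\beta$ on, and \emph{bad} otherwise.
Extensions of bad nodes in $T\uhr E$ are bad.
If $x$ has height $\alpha\in E\cap\CF_\mu$, then $\psi(x^I)=y^J$ for some
$y\in T_\alpha$.
So by (T3), $x$ is good for some $(\beta,n)$ with $\beta<\alpha$.
By Fodor's Lemma, a single pair $(\beta,n)$ has good nodes on unboundedly many
levels. Fix this pair.

The bad nodes are not dense in $T$.
Otherwise they would contain a maximal antichain of $T$.
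Its heights would be bounded below $\kappa$, and all sufficiently high nodes of
$T\uhr E$ would be bad.
So there is $r\in T\uhr E$, of some height $\xi\ge\beta$,
all of whose extensions in $T\uhr E$ are good.

Now let $k\in\Z$. Take any $x\supsetneq r$ in $T\uhr E$, and obtain $y$ from $x$
by changing the entry at $(\xi,k)$. Then $x$ and $y$ are good.
Below row $\xi$, both $\psi(x^I)$ and $\psi(y^I)$ agree with $\psi(r^I)$.
From row $\xi$ on, they agree with $(\sigma^nx)^J$ and $(\sigma^ny)^J$
respectively. Therefore
\begin{align*}
k\in I&\iff x^I\ne y^I\iff\psi(x^I)\ne\psi(y^I)\\
&\iff(\sigma^nx)^J\ne(\sigma^ny)^J\iff k\in J+n.\qedhere
\end{align*}
\end{proof}

\section{Failure of the Schr\"oder-Bernstein Property under $\dia$}

It remains to produce a tree to which Section \ref{sec:shift} applies.

\begin{prp}\label{prp:existence}
If $\dia_\kappa(\CF_\mu)$ holds, then there is a $\kappa$-Souslin shift tree.
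\end{prp}

\begin{proof}
As $2^\mu=\kappa$, we can code the matrices by ordinals below $\kappa$.
Let $R_\alpha$ be the set of matrices coded by members of $Z_\alpha$.
Suppose that a set $X$ contains at most $\mu$ matrices of each height.
Then for club many $\alpha$, its members of height below $\alpha$ are exactly its
members with codes below $\alpha$.
So $R_\alpha=\{x\in X\mid\hgt x<\alpha\}$ for stationarily many
$\alpha\in\CF_\mu$.

We define the levels by recursion, maintaining (T1)--(T3).
Level $T_0$ contains just the empty matrix.
Successor levels are prescribed by (T1), and they inherit (T2).
For a limit $\alpha$, let $[T\uhr\alpha]$ be the set of matrices of height
$\alpha$ whose proper initial segments all lie in $T\uhr\alpha$.
By (T2) for the earlier levels, this set is closed under the maps
$x\mapsto s*\sigma^nx$ for $s\in T\uhr\alpha$.
We put
$$T_\alpha=
\begin{cases}
[T\uhr\alpha]&\text{if }\cf(\alpha)<\mu,\\
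\{y\in[T\uhr\alpha]\mid y\approx x_\alpha\}&\text{if }\cf(\alpha)=\mu,
\end{cases}$$
where $x_\alpha\in[T\uhr\alpha]$ will be specified shortly.
In both cases (T2) and (T3) are immediate.
In the first case $|T_\alpha|\le\mu^{<\mu}=\mu$.
In the second,
$$T_\alpha=\{s*\sigma^nx_\alpha\mid s\in T\uhr\alpha,\ n\in\Z\}$$
again has size at most $\mu$.

The set $[T\uhr\alpha]$ is not empty. In fact,
\emph{given $\cf(\alpha)$ many dense subsets of $T\uhr\alpha$,
some member of $[T\uhr\alpha]$ extends a node from each of them.}
To see this, take the union of a strictly increasing sequence of $\cf(\alpha)$
nodes whose heights are cofinal in $\alpha$,
entering one of the dense sets at each successor step.
At a limit step, the height of the union so far is below $\alpha$ and has
cofinality less than $\mu$, so this union is a node.

Let $\cf(\alpha)=\mu$.
If $R_\alpha$ is not a maximal antichain of $T\uhr\alpha$,
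choose $x_\alpha$ arbitrarily.
If it is, consider for $s\in T\uhr\alpha$ and $n\in\Z$ the set
$$D_{s,n}=\{p\in T\uhr\alpha\mid\hgt p\ge\hgt s\text{ and }
s*\sigma^np\text{ extends a member of }R_\alpha\}.$$
This set is dense.
Indeed, given $p$ with $\hgt p\ge\hgt s$, pick $q\in T\uhr\alpha$ extending both
$s*\sigma^np$ and a member of $R_\alpha$.
Then $p'=p*\sigma^{-n}q$ is a node extending $p$, and $s*\sigma^np'=q$.
There are at most $\mu$ sets $D_{s,n}$, so we can let $x_\alpha$ extend a node
from each.
Then every node of $T_\alpha$ extends a member of $R_\alpha$.

Finally, let $X$ be a maximal antichain of the resulting shift tree $T$.
For club many $\alpha$, the set $X\cap(T\uhr\alpha)$ is a maximal antichain of
$T\uhr\alpha$, and for one such $\alpha\in\CF_\mu$ it equals $R_\alpha$.
Every node of height at least $\alpha$ then properly extends a member of $X$.
So $X\subseteq T\uhr\alpha$, and $|X|\le\mu$.
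\end{proof}

\begin{thm}[Scharfenberger-Fabian]\label{thm:main}
Let $\mu=\mu^{<\mu}$ be regular, let $\kappa=\mu^+$, and suppose that
$\dia_\kappa(\CF_\mu)$ holds.
Then there are homogeneous $\kappa$-Souslin algebras $\C\le\A\le\B$ with
$$\C\cong\B\qquad\text{and}\qquad\A\not\cong\B,$$
such that $\A$ and $\C$ are $\infty$-nice in $\B$, and $\C$ is $\infty$-nice
in $\A$.
In particular, $\A$ and $\B$ are bi-embeddable and not isomorphic.
\end{thm}

\begin{proof}
Take a $\kappa$-Souslin shift tree from Proposition \ref{prp:existence} and put
$$\B=\B_{\{0,1,2,3,\dots\}},\qquad
\A=\B_{\{0,2,3,\dots\}},\qquad
\C=\B_{\{2,3,\dots\}}.$$
Proposition \ref{prp:basic} gives homogeneity and the $\infty$-nice inclusions.
The third index set is a translate of the first, and the second is not.
Apply Theorem \ref{thm:translates}.
\end{proof}

\section{Concluding remarks}

The same tree yields $2^\kappa$ pairwise non-isomorphic, bi-embeddable
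homogeneous algebras.
For this, let the set of retained columns depend on the row:
given a sequence $I=(I_\xi)_{\xi<\kappa}$ of non-empty subsets of $\Z$,
let $x^I$ keep the entries $(\xi,k)$ with $k\in I_\xi$.
The definition of $\B_I$ and the proof of its homogeneity are unchanged.
In the last paragraph of the proof of Theorem \ref{thm:translates},
we may change an entry in any row from $\hgt r$ on, taking $x$ high enough.
So $\B_I\cong\B_J$ implies that, for a single $n$, we have $I_\xi=J_\xi+n$ for all
large $\xi$.
If every $I_\xi$ is $\N$ or $\N\setminus\{1\}$, then $\C\le\B_I\le\B$,
and the isomorphism type of $\B_I$ determines $I$ up to an initial segment.
This gives $2^\kappa$ types.

In \cite[Theorem 7.1]{embeddings}, Theorem \ref{thm:main} is paired with the
assertion that the class of all $\aleph_1$-Souslin algebras can be non-empty and
have the Schr\"oder-Bernstein Property.
That assertion is not reproved here, and I do not know whether it is true.
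The model proposed for it does not work, because it contains a \emph{free}
Souslin tree $R$, that is, one for which the product of the trees above finitely
many distinct nodes of a level is always Souslin.
To see the problem, fix distinct nodes $s_1,s_2,s_3$ on one level of $R$.
Let $\D_k$ be the regular open algebra of the product of the trees above
$s_1,\dots,s_k$, so that $\D_1\le\D_2\le\D_3$.
Then we have complete embeddings of Souslin algebras
$$\D_1^\omega\times\D_1\times\D_3^\omega\ \le\
\D_1^\omega\times\D_2\times\D_3^\omega\ \le\
\D_1^\omega\times\D_3\times\D_3^\omega,$$
and the outer two algebras are isomorphic.
Forcing with $\D_k$ adds exactly $k$ cofinal branches to $R$,
since by freeness $R$ stays Souslin above every sufficiently high node off the
generic branches (cf.\ \cite{degrees}).
Of the three algebras, only the middle one can therefore add exactly two
branches, so it is not isomorphic to the others.
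This middle algebra is not homogeneous, so the example is no substitute for
Theorem \ref{thm:main}.

\end{document}
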